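\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\renewcommand{\qedsymbol}{$\blacklozenge$}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\Refl}{\mathrm{Ref}}
\newcommand{\FA}{\mathbb{A}}
\newcommand{\FB}{\mathbb{B}}
\newcommand{\FP}{\mathbb{P}}
\newcommand{\FQ}{\mathbb{Q}}
\newcommand{\FS}{\mathbb{S}}

\title{A short proof of a consistency result\\ on weak reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cummings, D\v zamonja and Shelah showed that a cardinal $\theta$ can strongly non-reflect at unboundedly many regular cardinals below $\theta$, while weakly reflecting at unboundedly many others. We give a short proof of their theorem. If $\lambda^{<\lambda}=\lambda$ then, however large $\theta$ is, a witness to the strong non-reflection of $\theta$ at $\lambda$ can be added in one step by a $\lambda$-closed $\lambda^+$-c.c.\ forcing. As a result the model can be obtained by a single product, and weakly compact cardinals can replace the measurable ones.
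\end{abstract}

\section{Introduction}

The subject of this paper is {\em strong non-reflection}, a notion due to D\v zamonja and Shelah \cite{DS1}. We give a new proof of the main theorem of \cite{CDS}, according to which the cofinalities where it holds and those where it fails can both be unbounded in a fixed cardinal.

\begin{definition}
Let $\theta$ be an ordinal and $\lambda$ a regular cardinal.
\begin{itemize}
\item $S^\theta_\lambda$ is the set of ordinals below $\theta$ of cofinality $\lambda$, and $S^\theta_{<\lambda}$ is the set of limit ordinals below $\theta$ of cofinality less than $\lambda$.
\item For $\omega<\lambda\le\theta$, a {\em witness to $\SNR(\theta,\lambda)$} is a function $F:\theta\longrightarrow\lambda$ which is strictly increasing on some club subset of each $\alpha\in S^\theta_\lambda$.
\item If a witness exists, then $\SNR(\theta,\lambda)$ holds and $\theta$ {\em strongly non-reflects at $\lambda$}. Otherwise $\theta$ {\em weakly reflects at $\lambda$}.
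\end{itemize}
\end{definition}

In \cite{DS1} these notions are applied to saturated filters and guessing principles. Cummings and Shelah \cite{CS} use them to separate instances of stationary reflection, and D\v zamonja and Shelah \cite{DS2} show that the first cardinal to reflect weakly at a given cofinality can be the successor of a singular. As in \cite{CDS}, we obtain weak reflection from stationary reflection.

\begin{definition}
For regular uncountable $\mu<\kappa$, $\Refl(\kappa,\mu,<\mu)$ asserts that every stationary $S\subseteq S^\kappa_{<\mu}$ {\em reflects} at some $\alpha\in S^\kappa_\mu$, meaning that $S\cap\alpha$ is stationary in $\alpha$.
\end{definition}

Since $\mu<\kappa$, it makes no difference if one asks this separately for the stationary subsets of each $S^\kappa_\delta$ with $\delta<\mu$, as is done in \cite{CDS}. The following observation comes from that paper.

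\begin{lemma}\label{weak}
If $\Refl(\kappa,\mu,<\mu)$ holds and $\kappa\le\theta$, then $\theta$ weakly reflects at $\mu$.
\end{lemma}

\begin{proof}
Any $F:\theta\longrightarrow\mu$ is constant on a stationary subset of $S^\kappa_\omega$. If this set reflects at $\alpha\in S^\kappa_\mu$, then $F$ is not injective on any club in $\alpha$.
\end{proof}

Here is the theorem that we will prove.

\begin{theorem}\label{main}
Assume GCH. Let $\theta$ be regular, and let $\langle\lambda_i,\theta_i,\kappa_i:i<\theta\rangle$ be uncountable cardinals below $\theta$ such that for each $i<\theta$
\begin{enumerate}
\item $\lambda_i<\theta_i<\kappa_i$, where $\lambda_i$ and $\theta_i$ are regular and $\kappa_i$ is weakly compact.
\item $\lambda_i>(\sup_{j<i}\kappa_j)^{++}$.
\end{enumerate}
{\em Then} in some generic extension $\theta$ and all the $\lambda_i,\theta_i,\kappa_i$ remain regular, and $\SNR(\theta,\lambda_i)$ and $\Refl(\kappa_i,\theta_i,<\theta_i)$ hold for all $i<\theta$. In particular, $\theta$ weakly reflects there at every $\theta_i$.
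\end{theorem}

This contains Theorem 1 of \cite{CDS}, which has the stronger hypotheses that $\kappa_i$ is measurable and $\lambda_i^+<\theta_i$. (That the cardinals are uncountable and below $\theta$ is implicit there, being needed for every $\SNR(\theta,\lambda_i)$ to be defined.)

In \cite{CDS} witnesses are added by initial segments. That forcing is strategically closed only when witnesses already exist at all smaller cardinals, so it has to be run through a Reverse Easton iteration. One must then lift an ultrapower embedding through the iteration, using a master condition, to see that each $\kappa_i$ stays measurable. The later constructions in \cite{CS} and \cite{DS2} add witnesses over many cardinals by the same kind of iteration.

We will instead add a witness to $\SNR(\theta,\lambda)$ with conditions of size less than $\lambda$. This forcing needs no preparation, and its chain condition does not depend on $\theta$. We take the product of these forcings with the L\'evy collapses $\Coll(\theta_i,<\kappa_i)$. Below $\theta_i$ the product is $\theta_i$-c.c., and such forcing cannot destroy the reflection created by the $i$th collapse. Thus the proof uses no transfinite iteration, no strategic closure and no lifting of embeddings. The two models do differ: although it is not part of the theorem, GCH holds in the model of \cite{CDS}, while in ours $2^{\lambda_0}\ge\theta$.

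Our forcing combines Hechler's dominating forcing \cite{He} with the usual forcing for uniformising a ladder system (see \cite{DeS}, and \cite{BEGPS} for weak forms of uniformisation on $\omega_1$). The idea of adding square-like objects by small conditions is also an old one; see \cite{SS,Ve,DD}. We have not found it applied to strong non-reflection. Lemmas \ref{preserve} and \ref{collapse} are due to Honzik and Stejskalov\'a \cite{HS} and to Baumgartner \cite{Ba} respectively, and we include their proofs.

We write $q\le p$ when $q$ is the stronger condition. A forcing is {\em $\nu$-closed} if decreasing sequences of length less than $\nu$ have lower bounds. Besides the $\Delta$-system lemma, the Erd\H os--Rado theorem $(2^\mu)^+\to(\mu^+)^2_\mu$ and the $\Pi^1_1$-indescribability of weakly compact cardinals, we use these textbook facts (see \cite{Cu,Je}), in which $\nu$ is regular and uncountable.
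\begin{enumerate}
\item[(A)] Both $\nu$-closed and $\nu$-c.c.\ forcings preserve the property ``$\cf(\alpha)\ge\nu$''. If $\cf(\alpha)\ge\nu$ and a condition $p$ in a $\nu$-c.c.\ forcing forces that $\dot C$ is club in $\alpha$, then $\{\gamma: p\Vdash\gamma\in\dot C\}$ is club in $\alpha$.
\item[(B)] (Easton's Lemma) If $\FA$ is $\nu$-c.c.\ and $\FB$ is $\nu$-closed, then $\FA$ is still $\nu$-c.c.\ in $V^{\FB}$. So by (A), $\FA\times\FB$ preserves ``$\cf(\alpha)\ge\nu$''.
\item[(C)] If $\kappa>\nu$ is inaccessible, then $\Coll(\nu,<\kappa)$ is $\nu$-closed and $\kappa$-c.c., and it forces $\kappa=\nu^+$.
\end{enumerate}

\section{Forcing strong non-reflection}

Fix a regular uncountable $\lambda$ with $\lambda^{<\lambda}=\lambda$, and an ordinal $\theta>\lambda$. For each $\alpha\in S^\theta_\lambda$ fix a strictly increasing, continuous and cofinal map $c_\alpha:\lambda\longrightarrow\alpha$, and call its range $C_\alpha$. We will add a function $F:\theta\longrightarrow\lambda$ such that each $F\circ c_\alpha$ eventually dominates the identity.

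\begin{definition}
$\FP(\lambda,\theta)$ consists of the partial functions from $\theta$ to $\lambda$ of size less than $\lambda$. We set $q\le p$ iff $q\supseteq p$ and
\[
q(c_\alpha(\xi))\ge\xi\quad\text{whenever }\alpha\in\dom(p)\cap S^\theta_\lambda\text{ and }c_\alpha(\xi)\in\dom(q)\setminus\dom(p).
\]
\end{definition}

The relation is transitive, because if $r\le q\le p$ then a point of $\dom(r)\setminus\dom(p)$ is governed either by $q\le p$ or by $r\le q$. The union of a decreasing sequence of length less than $\lambda$ is a lower bound for it, so $\FP(\lambda,\theta)$ is $\lambda$-closed.

\begin{lemma}\label{witness}
Let $G$ be $\FP(\lambda,\theta)$-generic over $V$. Then $F=\bigcup G$ witnesses $\SNR(\theta,\lambda)$ in any extension of $V[G]$ in which $\lambda$ is regular and $S^\theta_\lambda$ is the same as in $V$.
\end{lemma}

\begin{proof}
If $p$ is a condition and $\gamma\in\theta\setminus\dom(p)$, then $p$ imposes fewer than $\lambda$ lower bounds on the value at $\gamma$. So $p$ has an extension defined at $\gamma$, and hence $\dom(F)=\theta$.

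Given $\alpha\in S^\theta_\lambda$, take $p\in G$ with $\alpha\in\dom(p)$, and $\xi_0<\lambda$ such that $c_\alpha(\xi)\notin\dom(p)$ for all $\xi\ge\xi_0$. Then $F(c_\alpha(\xi))\ge\xi$ for all $\xi\ge\xi_0$. The set
\[
D=\{\xi\in[\xi_0,\lambda):\ F(c_\alpha(\zeta))<\xi\text{ for all }\zeta<\xi\}
\]
is club in $\lambda$. For $\zeta<\xi$ in $D$ we have $F(c_\alpha(\zeta))<\xi\le F(c_\alpha(\xi))$, so $F$ is strictly increasing on the club $c_\alpha[D]$.
\end{proof}

\begin{lemma}\label{cc}
$\FP(\lambda,\theta)$ is $\lambda^+$-c.c.
\end{lemma}

\begin{proof}
For $x\subseteq\theta$ let $C(x)=\bigcup\{C_\alpha:\alpha\in x\cap S^\theta_\lambda\}$. If $q\supseteq p$ are conditions and $\dom(q)\setminus\dom(p)$ is disjoint from $C(\dom(p))$, then $q\le p$.

Let $\langle p_\zeta:\zeta<\lambda^+\rangle$ be conditions. As $\lambda^{<\lambda}=\lambda$, we may assume that their domains form a $\Delta$-system with root $r$ and that they all agree on $r$. The sets $d_\zeta=\dom(p_\zeta)\setminus r$ are pairwise disjoint, so a set of size at most $\lambda$ meets at most $\lambda$ of them. In particular we may assume that none of them meets $C(r)$.

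Let $X=\bigcup_{\zeta<\lambda}d_\zeta$, and let $X'$ be the set of all ordinals $\alpha$ with $\sup(X\cap\alpha)=\alpha$. Since $|X|\le\lambda$, both $X'$ and $C(X)$ have size at most $\lambda$. Choose $\eta\in[\lambda,\lambda^+)$ with $d_\eta$ disjoint from $X'\cup C(X)$.

If $\alpha\in d_\eta\cap S^\theta_\lambda$ then $X\cap\alpha$ is bounded in $\alpha$, and so $|X\cap C_\alpha|<\lambda$. Since $|d_\eta|<\lambda$ it follows that $|X\cap C(d_\eta)|<\lambda$, and there is $\zeta<\lambda$ with $d_\zeta$ disjoint from $C(d_\eta)$. Now $d_\zeta$ misses $C(\dom(p_\eta))$ and $d_\eta$ misses $C(\dom(p_\zeta))$, so $p_\zeta\cup p_\eta$ extends both $p_\zeta$ and $p_\eta$.
\end{proof}

\section{The product}\label{product}

Assume the hypotheses of Theorem \ref{main}. Let $\FP_i=\FP(\lambda_i,\theta)$ and $\FS_i=\Coll(\theta_i,<\kappa_i)$, both computed in $V$. Our forcing is the full support product
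\[
\FQ=\prod_{i<\theta}(\FP_i\times\FS_i).
\]
For each $i$ we have $\FQ\cong\FQ^l_i\times\FP_i\times\FS_i\times\FQ^u_i$, where $\FQ^l_i$ is the product over $j<i$ and $\FQ^u_i$ is the product over $j>i$.

\begin{lemma}\label{factor}
For each $i<\theta$
\begin{enumerate}
\item $\FQ^u_i$ is $\kappa_i^+$-closed, $\FS_i\times\FQ^u_i$ is $\theta_i$-closed, and $\FP_i\times\FS_i\times\FQ^u_i$ is $\lambda_i$-closed.
\item $\FQ^l_i$ is $\lambda_i$-c.c.
\item $\FQ^l_i\times\FP_i$ is $\lambda_i^+$-c.c.
\end{enumerate}
\end{lemma}

\begin{proof}
Clause 1 holds because lower bounds can be taken coordinatewise.

For clause 2 we may assume $i>0$. Let $\mu=\sup_{j<i}\kappa_j$. By Lemma \ref{cc} and (C), $\FQ^l_i$ is a product of at most $\mu$ forcings, each of them $\mu^+$-c.c. Suppose it has an antichain of size $(2^\mu)^+$, and colour each pair from the antichain by a factor in which the two conditions are incompatible. The Erd\H os--Rado theorem gives an antichain of size $\mu^+$ in a single factor, which is impossible. Since $(2^\mu)^+=\mu^{++}<\lambda_i$, clause 2 follows.

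Finally $\FP_i$ is $\lambda_i^+$-c.c., and by (B) it forces that $\FQ^l_i$ is $\lambda_i$-c.c. This gives clause 3.
\end{proof}

Apply (B) to the two factorisations
\[
\FQ^l_i\times(\FP_i\times\FS_i\times\FQ^u_i)\quad\text{and}\quad(\FQ^l_i\times\FP_i)\times(\FS_i\times\FQ^u_i).
\]
The first shows that $\FQ$ preserves ``$\cf(\alpha)\ge\lambda_i$''. Since $\lambda_i^+\le\theta_i$, the second shows that it preserves ``$\cf(\alpha)\ge\lambda_i^+$''. Forcing never raises a cofinality, so in $V^{\FQ}$ the cardinal $\lambda_i$ is regular and $S^\theta_{\lambda_i}$ is unchanged. By Lemma \ref{witness}, $\SNR(\theta,\lambda_i)$ holds in $V^{\FQ}$ for every $i$. Also $\theta$ remains regular, because its cofinality in $V^{\FQ}$ is at least $\sup_{i<\theta}\lambda_i=\theta$.

\section{Preserving reflection}

The forcing $\FQ^l_i\times\FP_i$ is much larger than $\kappa_i$. The next lemma, proved in \cite{HS} for $\kappa=\mu^+$, shows that only its chain condition matters.

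\begin{lemma}\label{preserve}
If $\Refl(\kappa,\mu,<\mu)$ holds and $\FA$ is $\mu$-c.c., then $\Refl(\kappa,\mu,<\mu)$ holds in $V^{\FA}$.
\end{lemma}

\begin{proof}
By (A), $\mu$ and $\kappa$ remain regular and the sets $S^\kappa_{<\mu}$ and $S^\kappa_\mu$ do not change. Suppose $p$ forces that $\dot S\subseteq S^\kappa_{<\mu}$ is stationary and reflects at no point of $S^\kappa_\mu$. Let
\[
T=\{\gamma<\kappa:\ q\Vdash\gamma\in\dot S\text{ for some }q\le p\}.
\]
As $p\Vdash\dot S\subseteq T$, the set $T\subseteq S^\kappa_{<\mu}$ is stationary, and so it reflects at some $\alpha\in S^\kappa_\mu$. By (A) there is a club $D\subseteq\alpha$ in $V$ such that $p\Vdash D\cap\dot S=\emptyset$. But then $D\cap T=\emptyset$, a contradiction.
\end{proof}

\section{The collapse}

It remains to create the reflection, for which we use Baumgartner's theorem \cite{Ba}. The argument is the standard one; compare \cite{CS}.

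\begin{lemma}\label{collapse}
If $\mu$ is regular and uncountable and $\kappa>\mu$ is weakly compact, then $\Coll(\mu,<\kappa)$ forces $\Refl(\kappa,\mu,<\mu)$.
\end{lemma}

\begin{proof}
Let $G$ be generic, and let $p\in G$ force that $\dot S\subseteq S^\kappa_{<\mu}$ is stationary. Put $R=\{(r,\gamma): r\le p,\ r\Vdash\gamma\in\dot S\}\subseteq V_\kappa$. For every club $D\subseteq\kappa$ and every $q\le p$ there is $(r,\gamma)\in R$ with $r\le q$ and $\gamma\in D$. This is a $\Pi^1_1$ statement over $V_\kappa$, so there is an inaccessible $\delta\in(\mu,\kappa)$ with $p\in V_\delta$ such that it holds for $\delta$, $\Coll(\mu,<\delta)$ and $R\cap V_\delta$. Let $W=V[G\cap V_\delta]$ and
\[
T=\{\gamma<\delta:\ (r,\gamma)\in R\text{ for some }r\in G\cap V_\delta\}.
\]
Then $T\subseteq\dot S^G$. By genericity $T$ meets every club in $\delta$ that lies in $V$, so by (A) and (C) it is stationary in $W$. The model $V[G]$ is an extension of $W$ by the rest of the collapse, which is $\mu$-closed and gives $\delta$ cofinality $\mu$. So it suffices to show that $T$ is stationary in $V[G]$.

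Work in $W$, where $\delta$ is regular, $T\subseteq S^\delta_{<\mu}$, and $|{}^{<\mu}\beta|<\delta$ for all $\beta<\delta$. Let $q$ force that $\dot C$ is club in $\delta$. By recursion on the length of $s\in{}^{<\mu}\delta$, use $\mu$-closure to choose a condition $q_s\le q$ and an ordinal $\gamma_s<\delta$ such that
\begin{itemize}
\item $q_s\le q_{s\restriction\xi}$ for all $\xi<\lh(s)$,
\item $\gamma_s$ is above all terms of $s$, and $q_s\Vdash\gamma_s\in\dot C$.
\end{itemize}
There is a club of $\alpha<\delta$ such that $\gamma_s<\alpha$ whenever $s$ is bounded in $\alpha$. Take such an $\alpha$ in $T$, and an increasing cofinal $s:\cf(\alpha)\longrightarrow\alpha$. The ordinals $\gamma_{s\restriction\xi}$ for $\xi<\cf(\alpha)$ are cofinal in $\alpha$, and $q_s$ forces them all into $\dot C$. Hence $q_s\Vdash\alpha\in\dot C\cap T$.
\end{proof}

Now fix $i<\theta$, and reach $V^{\FQ}$ by forcing first with $\FQ^u_i$, next with $\FS_i$, and last with $\FQ^l_i\times\FP_i$.

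By Lemma \ref{factor} the first step adds no sequence of length at most $\kappa_i$ from $V$. So after it $\theta_i$ is regular, $\kappa_i$ is weakly compact, and $\FS_i$ is still $\Coll(\theta_i,<\kappa_i)$. By Lemma \ref{collapse}, $\Refl(\kappa_i,\theta_i,<\theta_i)$ holds after the second step. In $V$ the forcing $\FS_i\times\FQ^u_i$ is $\theta_i$-closed and $\FQ^l_i\times\FP_i$ is $\theta_i$-c.c., so by (B) the last step is a $\theta_i$-c.c.\ extension. Thus $\theta_i$ and $\kappa_i$ are regular in $V^{\FQ}$, and by Lemma \ref{preserve} $\Refl(\kappa_i,\theta_i,<\theta_i)$ holds there.

By Lemma \ref{weak}, $\theta$ weakly reflects at each $\theta_i$ in $V^{\FQ}$. The other assertions of Theorem \ref{main} were verified in Section \ref{product}, so its proof is complete.

\end{document}
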